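\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Uh}{\widehat{U}}

\title{Short Proofs for the Phase Transition\\ in Random Coin Tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hidden renewal process, with renewal probabilities $u_n$, selects the times at which a coin of bias $\theta$ replaces a fair one. Write $\mu_\theta$ for the law of the resulting tosses. Levin, Pemantle and Peres proved that for certain square-summable sequences $\{u_n\}$, a large bias makes $\mu_\theta$ singular to $\mu_0$ and can be read off from the tosses. They also proved that no bias is detectable when $u_n=O(n^{-1})$. We give short proofs of these theorems, using neither second moment estimates nor large deviations. Recovery of the bias turns out to be a consequence of singularity, for every renewal process. In particular, if $\mu_\theta$ is singular to $\mu_0$, then it is singular to $\mu_{\theta'}$ for every $\theta'\ne\theta$, which answers one of their questions.
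\end{abstract}

\noindent{\small \emph{AMS subject classifications.} Primary 60G30; secondary 60G42, 60K05.\\
\emph{Key words.} Singular measures, renewal sequences, martingales, phase transitions.}

\section{Introduction.}

We record heads as $+1$ and tails as $-1$, and call the mean of a toss its \emph{bias}. Let $\mu_0$ be the law of an infinite sequence of independent fair tosses. For independent tosses, it is classical which biases can be detected.

\begin{thmA}[Kakutani \cite{Ka}]
The law of independent tosses with biases $\theta_n\in(-1,1)$ is equivalent to $\mu_0$ if $\sum_n\theta_n^2<\infty$, and is singular to $\mu_0$ otherwise.
\end{thmA}

Harris and Keane \cite{HK} hid the times at which the bias acts. In their model the $n$th toss $X_n$ has bias $\theta$ if $n$ is a renewal time of an unobserved recurrent renewal process, and is fair if it is not. Let $u_n$ be the probability that $n$ is a renewal time, and let $\mu_\theta$ be the law of $X=(X_1,X_2,\ldots)$.

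\begin{thmB}[Harris and Keane \cite{HK}]
If $\sum_{n\ge1}u_n^2=\infty$ and $\theta\neq0$, then $\mu_\theta\perp\mu_0$. If $\theta^2\sum_{n\ge1}u_n^2<1$, then $\mu_\theta\ll\mu_0$.
\end{thmB}

They expected that, as in Theorem A, square-summability alone would decide between the two cases. The main theorem of Levin, Pemantle and Peres \cite[Theorem 1.1]{LPP} shows that the size of $\theta$ matters as well. Here $a_n\asymp b_n$ means that $a_n/b_n$ is bounded away from $0$ and $\infty$.

\begin{thm}\label{thm:main}
Assume that $u_n\asymp n^{-\gamma}$ with $1/2<\gamma<1$, and that $u_*=\max_{i\ge1}u_i$ exceeds $2^{\gamma-1}$. Put $\theta_*=2^\gamma/u_*-1$.
\begin{enumerate}
\item[(i)] $\mu_\theta\perp\mu_0$ for every $\theta\in(\theta_*,1]$.
\item[(ii)] There is a Borel function $g$ such that, for every $\theta\in(\theta_*,1]$, we have $g(X)=\theta$ almost surely under $\mu_\theta$.
\end{enumerate}
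\end{thm}

For example, $u_n=(1+\epsilon n)^{-\gamma}$ is log-convex, hence a renewal sequence \cite{Kal}, and it satisfies the hypotheses when $\epsilon>0$ is small.

Our purpose is to give a short proof of Theorem \ref{thm:main}. The only earlier proof we know is that of \cite{LPP}. There, part (i) rests on a second moment calculation for long runs of heads, a zero-one law, and the Erd\H{o}s--R\'enyi theorem. Part (ii) is considerably longer. It determines the exact growth rate of the runs in terms of the Cram\'er transform of the inter-renewal law, by matching upper and lower bounds, and then inverts this rate as a function of $\theta$.

We keep from \cite{LPP} the idea of testing for long runs. However, we look for runs starting at renewal times rather than at fixed times. The attempts are then independent, and (i) takes a few lines. Part (ii) needs no further information about runs, because of the following general fact.

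\begin{thm}\label{thm:recover}
Fix any recurrent renewal process, and let $A$ be a Borel set with $\mu_0(A)=0$. Then there is a Borel function $g$, vanishing off $A$, such that
\[
\mu_\theta\bigl(A\cap\{g\ne\theta\}\bigr)=0\qquad\text{for all }\theta\in[-1,1].
\]
\end{thm}

In words, any event that rules out the fair coin also reveals the bias. Theorem \ref{thm:recover} settles the second unsolved problem in \cite[Section 10]{LPP}.

\begin{cor}\label{cor:pair}
If $\mu_\theta\perp\mu_0$, then $\mu_\theta\perp\mu_{\theta'}$ for all $\theta'\ne\theta$.
\end{cor}

Earlier estimators of the bias use either run lengths or deterministic weights. Harris and Keane \cite{HK} treated simple random walk on $\mathbb Z$, and \cite[Theorem 1.2]{LPP} gives linear estimators whenever $\sum u_n^2=\infty$; see also \cite{MP}. Levin and Peres \cite{LP} used weighted sums of products of tosses to identify several coins at once. Our estimator also involves products, but its weights are the stakes of a gambler whose fortune tends to infinity on $A$. That such a gambler exists is a theorem of Ville \cite{Vi}. The comparison of a fortune with the sum of the squared stakes is familiar from martingale criteria for singularity \cite{KLS,Vo}.

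We also give a short proof of the complementary result \cite[Theorem 1.3]{LPP}, in the form announced in the abstract of that paper.

\begin{thm}\label{thm:none}
If $u_n=O(n^{-1})$, then $\mu_\theta$ is equivalent to $\mu_0$ for every $\theta\in[-1,1]$.
\end{thm}

The proof in \cite{LPP} reduces this to a bound on the intersections of two renewal processes. It obtains the bound from limit theorems for trimmed sums and from large deviations for the spacings of a random set. We use the same reduction, and then obtain the bound from two first moment calculations.

Section \ref{sec:def} fixes notation. Theorem \ref{thm:main}(i) is proved in Section \ref{sec:sing}. Theorem \ref{thm:recover}, Theorem \ref{thm:main}(ii) and Corollary \ref{cor:pair} are proved in Section \ref{sec:rec}, which completes the proof of the main theorem. Sections \ref{sec:crit} and \ref{sec:none} prove Theorem \ref{thm:none}. Section \ref{sec:thetac} restates the results in terms of a critical bias, and Section \ref{sec:end} contains some remarks. No result of \cite{HK} or \cite{LPP} is assumed in the proofs. Statement numbers for \cite{LPP} refer to the arXiv version.

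\section{Definitions.}\label{sec:def}

Let $T,T_1,T_2,\ldots$ be i.i.d.\ positive integers. The \emph{renewal times} are $S_0=0$ and $S_m=T_1+\cdots+T_m$. Let $\Delta_n$ be the indicator that $n$ is a renewal time, and put
\[
u_n=\P[\Delta_n=1],\qquad U_n=u_0+\cdots+u_n .
\]
Given $\Delta$, the tosses $X_n\in\{-1,1\}$, $n\ge1$, are independent with means $\theta\Delta_n$. The blocks $(X_{S_{i-1}+1},\ldots,X_{S_i})$, $i\ge1$, are called \emph{excursions}; they are i.i.d. We write $x=(x_1,x_2,\ldots)$ for a point of $\{-1,1\}^{\mathbb N}$, and $\G_n$ for the $\sigma$-field generated by $x_1,\ldots,x_n$.

For $y>0$, let $\Uh(y)=\sum_{n\ge0}u_ne^{-n/y}$. Since $\Uh(y)=\sum_{m\ge0}\E e^{-S_m/y}$ is a geometric series,
\begin{equation}\label{eq:gf}
\E\bigl[1-e^{-T/y}\bigr]=1/\Uh(y).
\end{equation}
Now $1-e^{-S_m/n}\le\sum_{i\le m}(1-e^{-T_i/n})$ and $\Uh(n)\ge U_n/e$. Markov's inequality therefore gives, for $n\geq1$,
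\begin{equation}\label{eq:Sm}
\P[S_m>n]\le\frac{m}{(1-e^{-1})\,\Uh(n)}\le\frac{5m}{U_n}.
\end{equation}

\section{Singularity for Large Bias.}\label{sec:sing}

Fix an integer $r\ge1$. Let $n_k=\lceil 2^k/k^2\rceil$, and define
\[
E_k=\bigcup_{s=0}^{n_k}\{x_{s+r}=x_{s+2r}=\cdots=x_{s+kr}=1\},\qquad A=\limsup_k E_k .
\]
These events do not depend on $\theta$. Since $\mu_0(E_k)\le(n_k+1)2^{-k}$ is summable, $\mu_0(A)=0$.

\begin{prop}\label{prop:runs}
Let $a_k=\mu_\theta[x_r=x_{2r}=\cdots=x_{kr}=1]$. If $a_kU_{n_k}/k^2\to\infty$, then $\mu_\theta(A)=1$.
\end{prop}

\begin{proof}
Let $L=\lceil k/a_k\rceil\le 2k/a_k$. For $0\le j<L$, say that trial $j$ succeeds if $X_{s+r}=\cdots=X_{s+kr}=1$ for $s=S_{jkr}$. Every excursion has length at least one, so trial $j$ is decided by the excursions numbered $jkr+1,\ldots,(j+1)kr$. Hence the trials are independent, and each succeeds with probability $a_k$.

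If some trial succeeds and $S_{Lkr}\le n_k$, then $X\in E_k$. By \eqref{eq:Sm},
\[
1-\mu_\theta(E_k)\le(1-a_k)^L+\frac{5Lkr}{U_{n_k}}\le e^{-k}+\frac{10\,rk^2}{a_kU_{n_k}}\longrightarrow0 .
\]
Thus $\mu_\theta(A)\ge\limsup_k\mu_\theta(E_k)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Choose $r$ with $u_r=u_*$. Requiring both a renewal and a head at each of the times $r,2r,\ldots,kr$ shows that $a_k\ge(u_*(1+\theta)/2)^k$. Also, for some $c>0$, we have $U_{n_k}\ge c\,n_k^{1-\gamma}\ge c\,2^{(1-\gamma)k}k^{-2}$. Therefore
\[
\frac{a_kU_{n_k}}{k^2}\ge\frac{c}{k^4}\Bigl(\frac{u_*(1+\theta)}{2^\gamma}\Bigr)^k ,
\]
which tends to infinity when $\theta>\theta_*$. So $\mu_\theta(A)=1$, while $\mu_0(A)=0$.
\end{proof}

\section{Recovering the Bias.}\label{sec:rec}

In this section $r\ge1$ is any integer with $u_r>0$. The estimator comes from one identity.

\begin{lem}\label{lem:id}
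For all $\theta\in[-1,1]$ and $k\ge1$,
\[
\E\bigl[X_k(X_{k+r}-\theta u_r)\bigm|X_1,\ldots,X_{k-1}\bigr]=0 .
\]
\end{lem}

\begin{proof}
Conditioning first on $\Delta$ as well, we see that the left side equals
\[
\theta^2\,\E\bigl[\Delta_k(\Delta_{k+r}-u_r)\bigm|X_1,\ldots,X_{k-1}\bigr].
\]
Given $\Delta_k=1$, the variable $\Delta_{k+r}$ has mean $u_r$ and is independent of $X_1,\ldots,X_{k-1}$.
\end{proof}

We will use the strong law for square-integrable martingales \cite[Sections 12.13--12.14]{Wi}. It says that such a martingale $N_n$, with predictable variation $\langle N\rangle_n$, converges a.s.\ on $\{\langle N\rangle_\infty<\infty\}$, and that $N_n/\langle N\rangle_n\to0$ a.s.\ on the complementary event.

\begin{proof}[Proof of Theorem \ref{thm:recover}]
Choose events $E_1,E_2,\ldots$, each depending on finitely many coordinates, with $\sum_k\mu_0(E_k)<\infty$ and $A\subset\limsup_kE_k$. For the set $A$ of Section \ref{sec:sing} we already have them. In general, for each $j$ cover $A$ by cylinders of total measure at most $2^{-j}$, and list all these cylinders.

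Following Ville, define
\[
M_n=1+\sum_k\mu_0(E_k\mid\G_n).
\]
This is a positive martingale under $\mu_0$, and it is finite everywhere because $\mu_0(E_k\mid\G_n)\le2^n\mu_0(E_k)$. If $x\in E_k$, then the $k$th summand equals $1$ for all large $n$. Hence $M_n\to\infty$ on $A$.

Given $x_1,\ldots,x_{n-1}$, the two possible values of $M_n$ are positive and have average $M_{n-1}$. So $M_n=M_{n-1}(1+w_nx_n)$, where $w_n\in(-1,1)$ is a function of $x_1,\ldots,x_{n-1}$. Put
\[
D_n=\sum_{k=1}^nw_kx_k,\qquad V_n=\sum_{k=1}^nw_k^2 .
\]
The inequality $\log(1+y)\le y-y^2/4$, valid for $|y|<1$, gives $D_n\ge\log(M_n/M_0)+V_n/4$. Consequently,
\begin{equation}\label{eq:signal}
\text{on }A,\qquad D_n\to\infty\quad\text{and}\quad V_n\le4D_n\ \text{ for all large }n .
\end{equation}
Define
\[
g(x)=\lim_{n\to\infty}\frac{\sum_{k=1}^nw_kx_kx_{k+r}}{u_r\sum_{k=1}^nw_kx_k}
\]
if $x\in A$ and the limit exists in $\mathbb R$, and $g(x)=0$ otherwise. Nothing so far depends on $\theta$.

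Now fix $\theta$. The ratio defining $g$ equals $\theta+B_n/(u_rD_n)$, where
\[
B_n=\sum_{k=1}^nw_kx_k(x_{k+r}-\theta u_r).
\]
The $k$th term of $B_n$ is $\G_{k+r}$-measurable and is at most $2|w_k|$ in absolute value. By Lemma \ref{lem:id}, its conditional mean under $\mu_\theta$ given $\G_{k-1}$ is zero. Grouping the terms by the residue of $k$ modulo $r+1$ thus splits $B_n$ into $r+1$ martingales, each with predictable variation at most $4V_n$. By the strong law, $B_n=o(V_n)+O(1)$ almost surely under $\mu_\theta$. Together with \eqref{eq:signal}, this gives $B_n/D_n\to0$, and hence $g=\theta$, at $\mu_\theta$-almost every point of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The $\mu_0$-null set $A$ of Section \ref{sec:sing} has $\mu_\theta(A)=1$ for every $\theta>\theta_*$. Apply Theorem \ref{thm:recover} to it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pair}]
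Apply Theorem \ref{thm:recover} to a set $A$ with $\mu_0(A)=0$ and $\mu_\theta(A)=1$. Then $A\cap\{g=\theta\}$ has full measure under $\mu_\theta$, and is null under every $\mu_{\theta'}$ with $\theta'\neq\theta$.
\end{proof}

\section{A Criterion for Absolute Continuity.}\label{sec:crit}

Let $\Delta'$ be an independent copy of $\Delta$, with expectation $\E'$. On $\G_n$, the density of $\mu_\theta$ with respect to $\mu_0$ is
\begin{equation}\label{eq:rho}
\rho_n(x)=\E'\prod_{k=1}^n(1+\theta x_k\Delta'_k).
\end{equation}
By the martingale form of the Lebesgue decomposition \cite[Theorem 4.3.3]{Du}, $\mu_\theta\ll\mu_0$ if and only if $\liminf_n\rho_n<\infty$ almost surely under $\mu_\theta$.

A \emph{chain} of length $n\ge0$ is a sequence $0=s_0<s_1<\cdots<s_n$ of renewal times of $\Delta$, not necessarily consecutive ones. Its \emph{gaps} are $d_j=s_j-s_{j-1}$. By the renewal property, for any function $\phi\ge0$,
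\begin{equation}\label{eq:chains}
\E\sum_{\text{chains of length }n}\ \prod_{j=1}^n\phi(d_j)=\Bigl(\sum_{d\ge1}u_d\,\phi(d)\Bigr)^n .
\end{equation}
For $z\ge0$, define the following function of $\Delta$; the second expression comes from expanding the product.
\begin{equation}\label{eq:W}
W(z)=\E'\prod_{k\ge1}(1+z\Delta_k\Delta'_k)=\sum_{\text{chains}}\ \prod_j z\,u_{d_j}.
\end{equation}
The next lemma is \cite[Lemma 7.1]{LPP}, and we include its brief proof.

\begin{lem}\label{lem:quenched}
If $W(\theta^2)<\infty$ a.s., then $\mu_\theta\ll\mu_0$.
\end{lem}

\begin{proof}
By \eqref{eq:rho}, $\E[\rho_n(X)\mid\Delta]=\E'\prod_{k\le n}(1+\theta^2\Delta_k\Delta_k')\le W(\theta^2)$. Fatou's lemma now shows that $\liminf_n\rho_n(X)<\infty$ a.s.
\end{proof}

Absolute continuity in the other direction then follows, even when $|\theta|=1$.

\begin{lem}\label{lem:reverse}
If $u_n\to0$ and $\mu_\theta\ll\mu_0$, then $\mu_0\ll\mu_\theta$.
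\end{lem}

\begin{proof}
Let $\rho=d\mu_\theta/d\mu_0$ and $h(x)=(1+\theta x_1)\rho(x_2,x_3,\ldots)$, so that $\int h\,d\mu_0=1$. Given $T_1=n$, the sequence $X$ has density $h(x_n,x_{n+1},\ldots)$ with respect to $\mu_0$. So if $\mu_\theta(B)=0$, then
\[
\int_Bh(x_n,x_{n+1},\ldots)\,d\mu_0=0\qquad\text{whenever }\P[T=n]>0.
\]
There are infinitely many such $n$, since $u_n\to0$ forces $T$ to be unbounded. The shift is mixing for $\mu_0$, so the integral tends to $\mu_0(B)$ as $n\to\infty$. Hence $\mu_0(B)=0$.
\end{proof}

\section{No Transition When $u_n=O(n^{-1})$.}\label{sec:none}

Throughout this section $u_n\le C/n$ for all $n\ge1$, where $C\ge1$. For $t\geq 1$ and $y=e^{2t}$ we have
\[
\Uh(y)\le1-C\log(1-e^{-1/y})\le1+C\log(1+y)\le4Ct
\]
and $1-e^{-T/y}\le\one_{\{T>e^t\}}+e^{-t}$. So \eqref{eq:gf} gives, with $c=1/(10C)$,
\begin{equation}\label{eq:tail}
\P[T>e^t]\ge\frac1{4Ct}-e^{-t}\ge\frac{2c}{t}\qquad\text{for all large }t .
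\end{equation}

Define the \emph{cost} of a chain to be $\ell=\sum_j\log d_j$. The key point is that the cost grows faster than linearly in the length, uniformly over all chains.

\begin{lem}\label{lem:cost}
For every $K$ there is an a.s.\ finite random variable $Z$ such that every chain satisfies $\ell\ge Kn-Z$, where $n$ is its length and $\ell$ is its cost.
\end{lem}

\begin{proof}
Fix an integer $t\ge3$. Consider a traveler who starts at $0$ and moves forward along the renewal times, using two kinds of moves:
\begin{itemize}
\item a \emph{step} to the next renewal time, allowed if this is at distance at most $e^t$, with weight $e^{c/t}$;
\item a \emph{jump} to any later renewal time, with weight $t^{-4}d^{-1/t^2}$, where $d$ is the distance covered.
\end{itemize}
A \emph{route} is a finite sequence of moves, and its weight is the product of their weights. By \eqref{eq:tail}, for large $t$ the expected total weight of the possible first moves is
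\[
\lambda_t\le e^{c/t}\Bigl(1-\frac{2c}t\Bigr)+\frac{C}{t^4}\sum_{d\ge1}d^{-1-1/t^2}\le e^{-c/t}+\frac{2C}{t^2}.
\]
Hence there is $t_0\ge3$ such that $\lambda_t<1$ for all $t\ge t_0$. By the renewal property, the expected total weight of all routes is then $\sum_{m\ge0}\lambda_t^m<\infty$. In particular, there is an a.s.\ finite $Z_t\ge0$ such that no route has weight greater than $e^{Z_t}$.

Take a chain of length $n$ and cost $\ell$, and let $k_t$ be the number of its gaps that exceed $e^t$. Cross each of these gaps by one jump, and each of the other gaps by one or more steps. The weight bound for this route gives
\[
\frac ct\,(n-k_t)-4k_t\log t-\frac{\ell}{t^2}\le Z_t .
\]
Since $c/t\le1\le\log t$, it follows that
\[
\frac{cn}{t\log t}\le Z_t+5k_t+\frac{\ell}{t^2}.
\]
Sum this over the integers $t\in[t_0,t_1]$. A gap $d$ is counted in $k_t$ for at most $\log d$ values of $t$, so $\sum_tk_t\le\ell$. Also $\sum_{t\ge3}t^{-2}\le1$. Therefore
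\[
cn\sum_{t=t_0}^{t_1}\frac1{t\log t}\le\sum_{t=t_0}^{t_1}Z_t+6\ell .
\]
The series $\sum 1/(t\log t)$ diverges, so we can choose $t_1$, depending only on $K$ and the law of $T$, for which the left side is at least $6Kn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
Fix $z\geq0$, and choose $K$ so large that $b=Cze^{-K/2}$ is less than $1/(3C)$. By Lemma \ref{lem:cost}, every chain satisfies
\[
\prod_jz\,u_{d_j}\le(Cz)^n\,e^{-\ell/2}\prod_jd_j^{-1/2}\le e^{Z/2}\prod_jb\,d_j^{-1/2}.
\]
Hence $W(z)\le e^{Z/2}\sum_{\text{chains}}\prod_jb\,d_j^{-1/2}$. By \eqref{eq:chains} the last sum has finite mean, because
\[
b\sum_{d\ge1}u_d\,d^{-1/2}\le bC\sum_{d\ge1}d^{-3/2}\le 3bC<1 .
\]
So $W(z)<\infty$ a.s.\ for every $z$. Lemmas \ref{lem:quenched} and \ref{lem:reverse} finish the proof.
\end{proof}

\begin{rem}
The function $W$ is the partition function of one renewal process pinned on another; see \cite{AB} for such models. Separating long jumps from short stretches is a standard device in the study of pinning, as in \cite{DGLT}.
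\end{rem}

\section{The Critical Bias.}\label{sec:thetac}

To express the results as a phase transition, we add the zero-one and monotonicity arguments of \cite[Section 3]{LPP}, in condensed form. Theorem \ref{thm:recover} then shows that the thresholds for detecting and for recovering the bias coincide.

\begin{prop}\label{prop:thetac}
For every recurrent renewal process there is $\theta_c\in[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] If $|\theta|<\theta_c$, then $\mu_\theta\ll\mu_0$, and the two measures are equivalent if $u_n\to0$.
\item[(ii)] If $|\theta|>\theta_c$, then $\mu_\theta\perp\mu_0$. One Borel function $g$ satisfies $g=\theta$ a.s.\ under $\mu_\theta$ for all these $\theta$, and also for $\theta=0$.
\end{enumerate}
Under the hypotheses of Theorem \ref{thm:main}, $0<\theta_c\le\theta_*<1$.
\end{prop}

\begin{proof}
For $0\le\theta<1$, let $A_\theta$ be the event that the densities \eqref{eq:rho} tend to infinity. It is $\mu_0$-null by Fatou's lemma. Changing one toss changes each $\rho_n$ by a factor of at most $(1+\theta)/(1-\theta)$. So $A_\theta$ is unaffected by permuting finitely many excursions, and the Hewitt--Savage law gives $\mu_\theta(A_\theta)\in\{0,1\}$.

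Let $\Theta$ be the set of $\theta\in[0,1)$ with $\mu_\theta(A_\theta)=1$, and let $\theta_c=\inf(\Theta\cup\{1\})$. If $0\le\theta<\theta_c$, then $\mu_\theta(A_\theta)=0$, so $\mu_\theta\ll\mu_0$. The map $x\mapsto-x$ carries $\mu_\theta$ to $\mu_{-\theta}$, and with Lemma \ref{lem:reverse} this proves (i).

For (ii) we may assume $\theta_c<1$. Each $A_\theta$ is an increasing event, by \eqref{eq:rho}. Given $\Delta$, raising the bias raises the tosses stochastically. Hence $\mu_{\theta'}(A_\theta)=1$ whenever $\theta\in\Theta$ and $\theta'\ge\theta$. Choose $\theta_j\in\Theta$ with $\theta_j\to\theta_c$, and let $A=\bigcup_j\bigl(A_{\theta_j}\cup(-A_{\theta_j})\bigr)$. Then $\mu_0(A)=0$, and $\mu_\theta(A)=1$ for all $|\theta|>\theta_c$. Theorem \ref{thm:recover} supplies $g$.

Finally, Theorem \ref{thm:main}(i) gives $\theta_c\le\theta_*$. By \eqref{eq:chains} and \eqref{eq:W}, $\E W(\theta^2)=\sum_{n\geq0}(\theta^2\sum_{d\ge1}u_d^2)^n$, which is finite for small $\theta$ when $\gamma>1/2$. So Lemma \ref{lem:quenched} gives $\theta_c>0$.
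\end{proof}

\section{Concluding Remarks.}\label{sec:end}

\noindent$\bullet$ The proof of Theorem \ref{thm:main} uses only the lower bound $U_n\ge n^{1-\gamma-o(1)}$. It therefore allows the slowly varying corrections of \cite[Proposition 4.1]{LPP}.

\medskip
\noindent$\bullet$ In \cite[Theorem 5.1]{LPP} the bias is also recovered when $\psi>\gamma$, where
\[
\psi=\sup_{0<\xi\le1}\xi\Bigl(\log_2(1+\theta)+\lim_{m\to\infty}\frac1m\log_2\P[S_m\le m/\xi]\Bigr).
\]
Our argument covers this range too. With $r=1$ in Section \ref{sec:sing} and $m=\lfloor\xi k\rfloor$, we have $a_k\ge2^{-k}(1+\theta)^m\,\P[S_m\le k]$. Hence $a_k\ge2^{(\psi-1)k-o(k)}$, and Proposition \ref{prop:runs} and Theorem \ref{thm:recover} apply. We do not reprove the exact asymptotics of the run lengths found there, since they are no longer needed.

\medskip
\noindent$\bullet$ When $\sum u_n^2=\infty$, Theorem B says that $\theta_c=0$. Proposition \ref{prop:thetac} then yields a single function that recovers every bias, which is the statement of \cite[Theorem 1.2]{LPP}.

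\medskip
\noindent$\bullet$ Section \ref{sec:none} also proves the more general \cite[Theorem 9.1]{LPP}. There the observations have a law $\eta$ at renewal times and a law $\alpha$ at other times, with $f=d\eta/d\alpha\in L^2(\alpha)$. In \eqref{eq:rho}, replace $\theta x_k$ by $f(x_k)-1$. The proof of Lemma \ref{lem:quenched} is unchanged, with $\int f^2d\alpha-1$ in place of $\theta^2$. Moreover, the number $J=\sum_{k\ge1}\Delta_k\Delta_k'$ of common renewals satisfies $\P[J\ge n\mid\Delta]\le W(z)(1+z)^{-n}$ for every $z\geq0$. So this tail a.s.\ decays faster than any exponential.

\medskip
\noindent\textbf{Remaining questions.} We have not addressed the other two problems of \cite{LPP}: whether the criterion of Lemma \ref{lem:quenched} is sharp, and whether $\mu_{\theta_c}\perp\mu_0$ when $0<\theta_c<1$.

\begin{thebibliography}{99}

\bibitem{AB} K.~S. Alexander and Q. Berger (2018). Pinning of a renewal on a quenched renewal. \emph{Electron. J. Probab.} \textbf{23}. arXiv:1608.03265.

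\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin and F.~L. Toninelli (2009). Fractional moment bounds and disorder relevance for pinning models. \emph{Comm. Math. Phys.} \textbf{287}, 867--887.

\bibitem{Du} R. Durrett (1996). \emph{Probability: Theory and Examples}, 2nd ed. Duxbury, Belmont, CA.

\bibitem{HK} M. Harris and M. Keane (1997). Random coin tossing. \emph{Probab. Theory Related Fields} \textbf{109}, 27--37.

\bibitem{KLS} Yu.~M. Kabanov, R.~Sh. Liptser and A.~N. Shiryaev (1977). On the question of absolute continuity and singularity of probability measures. \emph{Math. USSR-Sb.} \textbf{33}, 203--221.

\bibitem{Ka} S. Kakutani (1948). On equivalence of infinite product measures. \emph{Ann. of Math.} \textbf{49}, 214--224.

\bibitem{Kal} T. Kaluza (1928). \"Uber die Koeffizienten reziproker Potenzreihen. \emph{Math. Z.} \textbf{28}, 161--170.

\bibitem{LPP} D.~A. Levin, R. Pemantle and Y. Peres (2001). A phase transition in random coin tossing. \emph{Ann. Probab.} \textbf{29}, 1637--1669. arXiv:math/0404098.

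\bibitem{LP} D.~A. Levin and Y. Peres (2003). Identifying several biased coins encountered by a hidden random walk. arXiv:math/0304311.

\bibitem{MP} D. Marcondes and C. Peixoto (2017). Random coin tossing with unknown bias. arXiv:1709.02362.

\bibitem{Vi} J. Ville (1939). \emph{\'Etude critique de la notion de collectif}. Gauthier-Villars, Paris.

\bibitem{Vo} V. Vovk (2007). Merging of opinions in game-theoretic probability. arXiv:0705.0372.

\bibitem{Wi} D. Williams (1991). \emph{Probability with Martingales}. Cambridge University Press.

\end{thebibliography}

\end{document}
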